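\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rs}{\operatorname{rs}}
\title{Upper bounds for Ruzsa--Szemer\'edi graphs below the quarter threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(r,t)$-Ruzsa--Szemer\'edi graph is an edge-disjoint union of $t$ induced matchings with $r$ edges each. We study such graphs on $n$ vertices when $r=cn$ and $c<1/4$. Fox, Huang and Sudakov showed that $t=O(n/\log n)$ for $c>1/5$, and that $t=o(n/\log n)$ for $c$ very close to $1/4$. We prove that $t=o(n/\log n)$ for every $c>1/8$, and that $t=O(n/\log^{(h)}n)$ for every $c>2^{-h-2}$. The same argument gives a short proof of the triangle removal lemma with a tower of height $(1+o(1))\log_2(1/\varepsilon)$. For Cayley graphs of abelian groups we obtain the much stronger bound $t\le n^{1-\Omega(1/\log\log n)}$ when $c>1/8$, and a bound of similar shape for every $c>0$ when each matching uses a single generator.
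\end{abstract}

\section{Introduction}

A graph is an \emph{$(r,t)$-Ruzsa--Szemer\'edi graph}, or \emph{$(r,t)$-RS graph}, if its edges can be split into $t$ induced matchings of size $r$. Ruzsa and Szemer\'edi \cite{RS} proved that $r$ and $t$ cannot both be linear in the number $n$ of vertices, and deduced Roth's theorem. Using Behrend's progression-free sets \cite{Beh}, they also showed that both can be $n^{1-o(1)}$. These graphs have since been used in property testing, communication and streaming algorithms; see \cite{AMS,FLNRRS,GKK}. Many of these applications turn on the following question.

\begin{problem}\label{prob}
For fixed $c>0$, how large can $t$ be in a $(cn,t)$-RS graph on $n$ vertices?
\end{problem}

The range $c\ge1/4$ is well understood. Fox, Huang and Sudakov \cite{FHS} found the exact answer for $c>1/4$ and showed that it is $\Theta(\log n)$ for $c=1/4$. Jin, Xiao, Li and Xiao \cite{JXLX} recently proved the sharp bound $2\log_2n+2$ in the latter case.

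Much less is known for $c<1/4$. The construction of Fischer et al.\ \cite{FLNRRS}, as refined by Goel, Kapralov and Khanna \cite{GKK}, has $t=n^{\Omega(1/\log\log n)}$. The general upper bound recorded in \cite{FHS} is $n/\log^{(x)}n$ with $x=O(\log(1/c))$, where $\log^{(x)}$ is the $x$-fold iterated logarithm. It comes from Fox's work on the removal lemma \cite{Fox}. Fox, Huang and Sudakov showed that one logarithm suffices for $c>1/5$, and for $c>1/6$ if the graph is nearly regular. For $c\ge1/4-10^{-9}$ they gained a further factor $2^{\Omega(\log^*n)}$. Our first result gives this stronger conclusion on a range containing all three of theirs. Logarithms are to base $2$ throughout.

\begin{theorem}\label{thm:eighth}
Fix $c>1/8$. Every $(r,t)$-RS graph on $n$ vertices with $r\ge cn$ satisfies
\[
t\le\frac{n}{(\log n)\,2^{(1-o(1))\log^*n}}.
\]
\end{theorem}

Below $1/8$, each halving of $c$ costs one more logarithm.

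\begin{theorem}\label{thm:iterated}
Fix an integer $h\ge1$ and $c>2^{-h-2}$. Every $(r,t)$-RS graph on $n$ vertices with $r\ge cn$ has $t=O(n/\log^{(h)}n)$.
\end{theorem}

The proof is uniform in $c$, and it allows the matchings to span some extra edges. It therefore also proves the triangle removal lemma. Put $T_0(x)=x$ and $T_{h+1}(x)=2^{T_h(x)}$. Let $\rs(n)$ be the maximum number of edges in an $n$-vertex graph that is an edge-disjoint union of at most $n$ induced matchings.

\begin{theorem}\label{thm:removal}
There is an absolute constant $C$ with the following property. Let $0<\varepsilon\le1/2$ and $h=\lfloor\log(1/\varepsilon)\rfloor+1$. If at least $\varepsilon n^2$ edges must be deleted from an $n$-vertex graph to make it triangle-free, then it has at least $n^3/T_h(\varepsilon^{-C})$ triangles. Moreover,
\[
\rs(n)\le n^2\,2^{-(1-o(1))\log^*n}.
\]
\end{theorem}

This is a tower of twos of height $\log(1/\varepsilon)+\log^*(1/\varepsilon)+O(1)$. The order of the height is that of Fox's theorem \cite{Fox}, whose statement gives $405\log(1/\varepsilon)$ for triangles. Other proofs of that order appear in \cite{CF,MS}. What is new here is the constant $1$ and the short proof.

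The constructions in \cite{RS,FLNRRS,GKK} all come from addition in abelian groups. In that setting we replace the logarithmic saving by one that is almost a power of $n$. For a finite abelian group $\Gamma$ and a set $S=-S\subset\Gamma\setminus\{0\}$, the \emph{Cayley graph} joins $x$ to $x+s$ for all $x\in\Gamma$ and $s\in S$. A matching is a \emph{translation matching} if it has the form $\{\{x,x+s\}:x\in X\}$ for a single $s$.

\begin{theorem}\label{thm:cayley}
For every $c>0$ there is $\delta>0$ such that the following holds for large $n$. Suppose a Cayley graph of an abelian group of order $n$ contains $t$ edge-disjoint induced matchings of size $r\ge cn$.
\begin{enumerate}
\item[(a)] If $c>1/8$, then $t\le n^{1-\delta/\log\log n}$.
\item[(b)] If they are all translation matchings, then $t\le n^{1-\delta/(\log\log n)^{2/c}}$.
\end{enumerate}
\end{theorem}

Part (b) is an unbalanced case of Pratt's skew corner problem \cite{Pratt}. The general bounds for that problem, due to Mili\'cevi\'c \cite{Mil} and to Jaber, Lovett and Ostuni \cite{JLO}, save a factor $\exp((\log n)^{\kappa})$ for a small constant $\kappa>0$. In our range the exponent is $1-o(1)$.

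These results do not settle Problem \ref{prob}. In particular, we do not obtain a bound $t\le n^{1-\delta}$ for any fixed $c<1/4$.

Section \ref{sec:general} contains the entropy argument and the proofs of Theorems \ref{thm:iterated} and \ref{thm:removal}. We prove Theorem \ref{thm:eighth} in Section \ref{sec:eighth} and Theorem \ref{thm:cayley} in Section \ref{sec:cayley}. We end with some open problems.

\section{The size of matchings is $cn$ with $c>0$}\label{sec:general}

We begin with an outline. Choose a random matching and a random vertex $v$ covered by it. The entropy of $v$ is at most $\log n$, and it is still $\log(2r)$ once the matching is known. So at most $\log(n/2r)$ bits about $v$ can be learned from the matching. We reveal the matching gradually, through a sequence of finer and finer partitions, and show that each step reveals almost a full bit. That bit is the orientation of a random edge leaving $v$.

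Sorting the matchings into few classes is the idea behind the $O(n/\log n)$ bound in \cite{FHS}, and the use of an entropy potential comes from \cite{Fox}. We form the classes with a net in the span of the leading eigenvectors, as in the subspace enumeration method; see \cite{ABS}.

In this section $G$ is an $n$-vertex graph that is an edge-disjoint union of matchings $M_1,\dots,M_t$ of size $r$, not necessarily induced. Let $V_i$ be the vertex set of $M_i$ and $x_i\in\{0,1\}^n$ its characteristic vector. Put
\[
a=\frac{2r}{n},\qquad \Delta=\frac1{rt}\sum_{i=1}^te(G[V_i]).
\]
Thus $\Delta=1$ for an RS graph. For $Q\subset[t]$, let $G_Q$ be the union of the $M_i$ with $i\in Q$. Write $A_Q$ for its $n\times n$ adjacency matrix and $d_Q$ for its degree function. Note that $d_Q(z)=|\{i\in Q:z\in V_i\}|\le|Q|$.

Choose $i\in[t]$ uniformly, and then choose $v\in V_i$ uniformly. For a partition $\mathcal P$ of $[t]$, let $\Phi(\mathcal P)$ be the entropy of $v$ conditioned on the class of $\mathcal P$ containing $i$. Then
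\begin{equation}\label{eq:range}
\log(an)\le\Phi(\mathcal P)\le\log n.
\end{equation}

Fix $0<\gamma\le1/12$, and set
\[
\theta=\frac{\gamma^2a^2}{3},\qquad \eta=\theta\gamma a.
\]
If $\mathcal P$ has $m$ classes, call a class $Q$ \emph{large} if $|Q|\ge\gamma t/m$. A refinement $\mathcal P'$ of $\mathcal P$ is \emph{accurate} if
\begin{equation}\label{eq:accurate}
\|A_Q(x_i-x_j)\|_2\le\eta|Q|\sqrt n
\end{equation}
whenever $i$ and $j$ lie in the same class of $\mathcal P'$ and in a large class $Q$ of $\mathcal P$. The partition into singletons is an accurate refinement of every partition. We write $H_2$ for the binary entropy function.

\begin{lemma}\label{lem:bit}
If $\mathcal P$ has $m\le\theta\gamma^2t/\Delta$ classes and $\mathcal P'$ is an accurate refinement of $\mathcal P$, then
\[
\Phi(\mathcal P)-\Phi(\mathcal P')\ge1-H_2(6\gamma).
\]
\end{lemma}

\begin{proof}
Let $Q\in\mathcal P$ and $Q'\in\mathcal P'$ be the classes containing $i$, and put $q=|Q|$. Choose a uniformly random neighbor $w$ of $v$ in $G_Q$. Since
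\begin{equation}\label{eq:lawv}
\PP(v=z\mid Q)=\frac{d_Q(z)}{anq},
\end{equation}
the pair $(v,w)$ is, given $Q$, a uniformly random oriented edge of $G_Q$.

Let $j$ be the least element of $Q'$, and put $y=A_Qx_i$ and $y'=A_Qx_j$. Thus $y(z)$ is the number of $G_Q$-neighbors of $z$ in $V_i$, and $y'$ is determined by $Q'$. We claim that
\begin{equation}\label{eq:guess}
\PP\big(y'(v)<y'(w)\big)\ge1-6\gamma.
\end{equation}
To prove this we bound the probability of each of six events by $\gamma$.

Let $\mathcal E_1$ be the event that $Q$ is not large. The classes that are not large contain at most $\gamma t$ indices in total, so $\PP(\mathcal E_1)\le\gamma$.

Let $\mathcal E_2$ be the event that $d_Q(v)<\gamma aq$. Summing \eqref{eq:lawv} over at most $n$ vertices gives $\PP(\mathcal E_2)\le\gamma$. Also, for every vertex $z$,
\begin{equation}\label{eq:laww}
\PP(w=z\text{ and }\mathcal E_2\text{ fails}\mid i)\le\frac{y(z)}{\gamma a^2nq}.
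\end{equation}
Indeed, there are at most $y(z)$ possible choices for $v$. Each has probability $1/(an)$ and leads to $z$ with probability at most $1/(\gamma aq)$.

Let $\mathcal E_3$ be the event that $Q$ is large and $y(v)\ge\theta q$. We have $\E\,y(v)\le\E|N_G(v)\cap V_i|=\Delta$. By Markov's inequality, $\PP(\mathcal E_3)\le\Delta m/(\theta\gamma t)\le\gamma$.

Let $\mathcal E_4$ be the event that $\mathcal E_2$ fails and $y(w)<3\theta q$. By \eqref{eq:laww}, $\PP(\mathcal E_4)\le3\theta/(\gamma a^2)=\gamma$.

Finally, put $Z=\{z:|y(z)-y'(z)|\ge\theta q\}$. This set is determined by $i$. If $Q$ is large, then \eqref{eq:accurate} gives $|Z|\le\eta^2n/\theta^2=\gamma^2a^2n$. Let $\mathcal E_5$ be the event that $Q$ is large and $v\in Z$. Its probability is at most $\gamma^2a\le\gamma$. Let $\mathcal E_6$ be the event that $Q$ is large, $\mathcal E_2$ fails and $w\in Z$. Since $y(z)\le q$ for all $z$, \eqref{eq:laww} gives $\PP(\mathcal E_6)\le\gamma$.

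If none of the six events occurs, then $y'(v)<2\theta q<y'(w)$. This proves \eqref{eq:guess}.

Encode $(v,w)$ by the unordered edge $e=\{v,w\}$ and a bit $\omega$ giving its orientation. Given $Q$ and $e$, this bit is uniform. Given $Q'$ and $e$, it can be guessed with error probability at most $6\gamma\le1/2$, by \eqref{eq:guess}. Fano's inequality gives $H(\omega\mid Q',e)\le H_2(6\gamma)$. Since $w$ is independent of $i$ given $v$ and $Q$, we conclude that
\[
\Phi(\mathcal P)-\Phi(\mathcal P')=I(v;Q'\mid Q)=I(e,\omega;Q'\mid Q)\ge I(\omega;Q'\mid Q,e)\ge1-H_2(6\gamma).\qedhere
\]
\end{proof}

Next we bound the number of classes needed for an accurate refinement.

\begin{lemma}\label{lem:net}
Suppose $A_Q$ has $k$ eigenvalues, counted with multiplicity, of absolute value greater than $\eta|Q|/2$. Then $Q$ can be split into at most $(9/\eta)^k$ classes within each of which \eqref{eq:accurate} holds. Moreover, $k\le4n/(\eta^2|Q|)$.
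\end{lemma}

\begin{proof}
Put $q=|Q|$, and let $P$ be the orthogonal projection onto the span of the corresponding $k$ eigenvectors. The vectors $Px_i$ lie in a $k$-dimensional ball of radius $\sqrt n$. By the usual volume argument, this ball can be covered by at most $(1+8/\eta)^k\le(9/\eta)^k$ balls of radius $\eta\sqrt n/4$. Classify $i$ according to a ball containing $Px_i$. The operator norm of $A_Q$ is at most $q$, so for $i,j$ in the same class,
\[
\|A_Q(x_i-x_j)\|_2\le q\,\|P(x_i-x_j)\|_2+\frac{\eta q}{2}\|x_i-x_j\|_2\le\eta q\sqrt n.
\]
The bound on $k$ follows from $k(\eta q/2)^2\le\tr A_Q^2=2rq\le nq$.
\end{proof}

\begin{proposition}\label{prop:main}
Let $h\ge0$ be an integer with $(h+1)(1-H_2(6\gamma))>\log(1/a)$, and put $K=(\gamma a)^{-11}$. Then
\[
n/\Delta\le T_h(2Kn/t).
\]
\end{proposition}

\begin{proof}
Let $\mathcal P_0$ have the single class $[t]$. For $0\le s<h$, obtain $\mathcal P_{s+1}$ by applying Lemma \ref{lem:net} to every large class of $\mathcal P_s$. Let $\mathcal P_{h+1}$ be the partition into singletons. Each partition is an accurate refinement of the previous one.

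Let $m_s$ be the number of classes of $\mathcal P_s$, and put $\nu_s=2Km_sn/t$. For $s<h$, Lemma \ref{lem:net} gives
\[
m_{s+1}\le m_s\,(9/\eta)^{4nm_s/(\eta^2\gamma t)}.
\]
Since $\eta=(\gamma a)^3/3$ and $\gamma a\le1/12$, we have
\[
4\eta^{-2}\gamma^{-1}\log(9/\eta)\le216(\gamma a)^{-8}\le K/2.
\]
Hence $\nu_{s+1}\le\nu_s2^{\nu_s/4}\le2^{\nu_s}$, and so $\nu_s\le T_h(2Kn/t)$ for all $s\le h$.

Suppose the proposition fails. Then $\nu_s<n/\Delta$ for all $s\le h$, which gives $m_s<t/(2K\Delta)\le\theta\gamma^2t/\Delta$. Lemma \ref{lem:bit} now applies to all $h+1$ refinements, and
\[
\Phi(\mathcal P_0)-\Phi(\mathcal P_{h+1})\ge(h+1)(1-H_2(6\gamma))>\log(1/a).
\]
This contradicts \eqref{eq:range}.
\end{proof}

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:iterated}:}
Here $\Delta=1$ and $a\ge2c>2^{-h-1}$. Choose $\gamma=\gamma(c,h)$ so that $(h+1)(1-H_2(6\gamma))>\log(1/(2c))$. Proposition \ref{prop:main} gives $\log^{(h)}n\le2(2c\gamma)^{-11}n/t$ for large $n$.\qed

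\medskip
\noindent\textbf{Proof of Theorem \ref{thm:removal}:}
We prove a statement that covers both claims. Let $F$ be an $n$-vertex graph with at least $\varepsilon n^2$ edges that is an edge-disjoint union of at most $n$ matchings $N_z$. Define $\delta$ by $\sum_ze(F[V(N_z)])=\delta n^3$. We show that
\begin{equation}\label{eq:delta}
1/\delta\le T_h(\varepsilon^{-O(1)}).
\end{equation}
If $\varepsilon n<2$, this follows from $\delta\ge n^{-3}$. Otherwise put $r=\lceil\varepsilon n/2\rceil\le\varepsilon n$. Cut each $N_z$ into matchings of size $r$, discarding at most $r-1$ edges. Let $G$ be the union of the $t$ matchings obtained. Then $rt\ge\varepsilon n^2/2$, so $t\ge n/2$. Also $a\ge\varepsilon$. The pieces of each $N_z$ are vertex-disjoint, so
\[
\Delta\le\frac{\delta n^3}{rt}\le\frac{2\delta n}{\varepsilon}.
\]
Take $\gamma=1/(24(h+1)^2)$. From $H_2(x)\le2\sqrt x$ we get $(h+1)(1-H_2(6\gamma))\ge h>\log(1/a)$. Proposition \ref{prop:main} gives $\varepsilon/(2\delta)\le T_h(4(\gamma\varepsilon)^{-11})$, which implies \eqref{eq:delta}.

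For the first claim, take a maximal family of edge-disjoint triangles, and let $F$ be its union. Deleting $F$ destroys all triangles, so $e(F)\ge\varepsilon n^2$. For each vertex $z$, let $N_z$ consist of the edges opposite to $z$ in triangles of the family. These sets are matchings, and they partition $E(F)$. Every edge of $F$ inside $V(N_z)$ forms a triangle with $z$. Hence there are at least $\delta n^3/3$ triangles, and \eqref{eq:delta} applies.

For the second claim, let $F$ attain $\rs(n)=\varepsilon n^2$. Its matchings are induced, so $\delta\le1/n$. Then \eqref{eq:delta} gives $\log^*n\le\log(1/\varepsilon)+\log^*(1/\varepsilon)+O(1)$, as required.\qed

\section{The size of matchings is above $n/8$}\label{sec:eighth}

When $c>1/8$, two applications of Lemma \ref{lem:bit} already give a contradiction, and only the first needs a net. This forces the graph to have many large eigenvalues. On the other hand, an RS graph has few $4$-cycles, because it is sparse near every edge. Local sparseness was also used in \cite{FHS} to get below $n/\log n$.

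\medskip
\noindent\textbf{Proof of Theorem \ref{thm:eighth}:}
We may assume that $n$ is large and $t\ge\sqrt n$. Keep the notation of Section \ref{sec:general}, and choose $\gamma=\gamma(c)$ with $2(1-H_2(6\gamma))>\log(1/(2c))$. Then $\theta$ and $\eta$ are bounded below by positive constants depending only on $c$.

Let $A$ be the adjacency matrix of $G$, and let $k$ be the number of its eigenvalues of absolute value greater than $\eta t/2$. By Lemma \ref{lem:net}, the trivial partition has an accurate refinement $\mathcal P_1$ with at most $(9/\eta)^k$ classes. If this number were at most $\theta\gamma^2t$, we could apply Lemma \ref{lem:bit} twice, passing to $\mathcal P_1$ and then to singletons. That would contradict \eqref{eq:range}. Hence
\begin{equation}\label{eq:manyeig}
k=\Omega(\log n).
\end{equation}

Every degree of $G$ is at most $t$. So for each edge $uv$, the subgraph induced by $N(u)\cup N(v)$ has at most $2t$ vertices and is a union of at most $t$ induced matchings. It therefore has at most $\rs(2t)$ edges. A closed walk of length four is determined by its first oriented edge $uv$ and an oriented edge of this subgraph. There are at most $nt$ oriented edges in $G$, so
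\[
k(\eta t/2)^4\le\tr A^4\le2nt\,\rs(2t).
\]
Combining this with \eqref{eq:manyeig} and Theorem \ref{thm:removal}, we obtain
\[
\log n=O\Big(\frac nt\cdot\frac{\rs(2t)}{t^2}\Big)\le\frac nt\,2^{-(1-o(1))\log^*n}.
\]
This proves the theorem.\qed

\section{Induced matchings in abelian Cayley graphs}\label{sec:cayley}

Let $\Gamma$ be an abelian group of order $n$. For $X\subset\Gamma$ and a character $\chi$, write
\[
W_X(\chi)=\big|\E_{x\in\Gamma}1_X(x)\chi(x)\big|^2.
\]
If $X$ has density $\alpha$, these weights sum to $\alpha$, and the trivial character has weight $\alpha^2$. For every $g\in\Gamma$,
\begin{equation}\label{eq:fourier}
\PP_{x\in\Gamma}(x\in X,\ x+g\in X)=\sum_\chi W_X(\chi)\chi(g).
\end{equation}
For nonempty $S\subset\Gamma$, put $\lambda_S(\chi)=\E_{s\in S}\chi(s)$ and $\Lambda_\gamma(S)=\{\chi:|\lambda_S(\chi)|\ge\gamma\}$. We use the following theorem of Chang \cite{Chang}.

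\begin{lemma}\label{lem:chang}
For $0<\gamma\le1$ there are characters $\chi_1,\dots,\chi_d$, with $1\le d=O(\gamma^{-2}\log(2n/|S|))$, such that every member of $\Lambda_\gamma(S)$ has the form $\prod_j\chi_j^{e_j}$ with $e_j\in\{-1,0,1\}$.
\end{lemma}

Given such characters, define $\|x\|=\max_j|\arg\chi_j(x)|/(2\pi)$, with arguments in $(-\pi,\pi]$. This function is subadditive, and
\begin{equation}\label{eq:close}
|\chi(x)-1|\le2\pi d\|x\|\qquad\text{for all }\chi\in\Lambda_\gamma(S).
\end{equation}
By cutting each of the $d$ circles into $N$ equal arcs, we split $\Gamma$ into at most $N^d$ sets, which we call \emph{$N$-cells}. Two elements $x,y$ of the same $N$-cell satisfy $\|x-y\|\le1/N$.

For part (a), we show that a matching typically covers more than half of the neighborhoods of the two ends of one of its edges, measured in this metric. Every generator close to that edge then joins many covered vertices, so there can be only a few such generators. The first step is the Fourier form of Hoffman's ratio bound. The choice of neighborhood follows Bourgain's regular Bohr sets \cite{Bou}.

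\medskip
\noindent\textbf{Proof of Theorem \ref{thm:cayley}(a):}
Assume that $n$ is large and $t\ge\sqrt n$. Let $S$ be the generating set, and put $a=2r/n$ and $\gamma=(8c-1)/12$. Counting edges gives $|S|\ge2ct\ge1/\gamma$. Apply Lemma \ref{lem:chang}, and write $\Lambda=\Lambda_\gamma(S)$.

Put $N=\lceil26d/\gamma\rceil$ and $J=\lceil2\gamma^{-1}d\ln N\rceil$, and consider the sets
\[
B_j=\Big\{x:\|x\|\le\frac1N+\frac j{NJ}\Big\},\qquad0\le j\le J.
\]
A translate of the largest $N$-cell lies in $B_0$, so $|B_0|\ge nN^{-d}$. Since $(1+\gamma)^J\ge N^d$, there is $j<J$ with $|B_{j+1}|\le(1+\gamma)|B_j|$. Let $g$ be the difference of two independent uniform elements of $B_j$. It has the following two properties.
\begin{enumerate}
\item[(i)] We have $\E\chi(g)\ge0$ for every $\chi$. For $\chi\in\Lambda$, \eqref{eq:close} gives $\E\chi(g)\ge(1-\gamma/2)^2\ge1-\gamma$.
\item[(ii)] If $\|z\|\le1/(NJ)$, then the total variation distance between $g$ and $g+z$ is at most $\gamma$. This holds because $B_j$ and $B_j+z$ are both contained in $B_{j+1}$.
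\end{enumerate}

Let $M$ be one of the matchings and $V$ its vertex set. Each vertex of $V$ has exactly one neighbor in $V$. Averaging \eqref{eq:fourier} over $S$ gives
\[
\frac a{|S|}=\sum_\chi W_V(\chi)\lambda_S(\chi)\ge a^2-\sum_{\chi\in\Lambda\setminus\{1\}}W_V(\chi)-\gamma a.
\]
Thus $\sum_{\chi\in\Lambda}W_V(\chi)\ge2a^2-2\gamma a$. Put $f(x)=\PP(x+g\in V)$. By \eqref{eq:fourier} and (i),
\[
\E_{v\in V}f(v)=\frac1a\sum_\chi W_V(\chi)\,\E\chi(g)\ge(1-\gamma)(2a-2\gamma)\ge2a-4\gamma.
\]
So the average of $f(u)+f(v)$ over the edges $uv$ of $M$ is at least $4a-8\gamma\ge1+4\gamma$. Call an edge of $M$ \emph{heavy} if $f(u)+f(v)\ge1+2\gamma$. Since $f\le1$, at least $2\gamma r$ edges of $M$ are heavy.

Let $uv$ be heavy, put $s=v-u$, and let $s'\in S$ lie in the same $NJ$-cell as $s$. By (ii), $f(u+s')\ge f(v)-\gamma$. Therefore
\[
\PP(u+g\in V\text{ and }u+g+s'\in V)\ge f(u)+f(u+s')-1\ge\gamma.
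\]
As $M$ is induced, these events are disjoint for distinct $s'$. Hence the cell of $s$ contains at most $1/\gamma$ elements of $S$.

The cells do not depend on $M$. So at most $\gamma^{-1}(NJ)^d$ generators occur on heavy edges of all the matchings together, and each accounts for at most $n$ edges. It follows that
\[
2\gamma rt\le\gamma^{-1}(NJ)^dn.
\]
Since $d=O(\log n)$, we have $\log(NJ)=O(\log\log n)$. Since also $d=O(\log(n/(ct)))$, we obtain
\[
\tfrac12\log n\le\log t=O\big(\log(n/(ct))\log\log n\big).
\]
This gives the desired bound.\qed

\medskip
For translation matchings we can apply Chang's lemma repeatedly. Each application produces one more nonnegative function, almost orthogonal to the earlier ones, and there is room for only $O(1/c)$ such functions.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:cayley}(b):}
Choose a generator for each matching, and let $S_0$ be the set of chosen generators. A generator accounts for at most $n$ edges, so $|S_0|\ge ct$. Put $\gamma=c/6$ and $\ell=\lfloor2/c\rfloor$.

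We construct $S_0\supset S_1\supset\dots\supset S_\ell$. Given $S_j$, apply Lemma \ref{lem:chang} to it, obtaining $d_j$ characters. Let $S_{j+1}$ be the largest intersection of $S_j$ with a $\lceil7d_j/\gamma\rceil$-cell. Then
\begin{equation}\label{eq:growth}
\log\frac{2n}{|S_{j+1}|}=O\Big(\log\frac{2n}{|S_j|}\cdot\log\log n\Big).
\end{equation}
By \eqref{eq:close}, we have $|\chi(z)-\chi(z')|\le\gamma$ for $z,z'\in S_{j+1}$ and $\chi\in\Lambda_\gamma(S_j)$. Thus, for every character $\chi$,
\begin{equation}\label{eq:period}
|\lambda_{S_j}(\chi)|\,|\chi(z)-\chi(z')|\le2\gamma\qquad\text{for all }z,z'\in S_{j+1}.
\end{equation}

We claim that $|S_\ell|<1/\gamma$. Suppose not. Fix $s\in S_\ell$, and write one of its matchings as $\{\{x,x+s\}:x\in X\}$ with $|X|=r$. Put $\alpha=r/n\ge c$. Since the matching is induced, $X+s'$ is disjoint from $X+s$ for every $s'\in S_0\setminus\{s\}$. Define
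\[
f_j=\E_{s'\in S_j}1_{X+s'}\qquad(0\le j\le\ell).
\]
Each $f_j$ takes values in $[0,1]$ and has mean $\alpha$. Taking inner products with respect to the uniform probability measure on $\Gamma$, we have
\[
\langle f_j,1_{X+s}\rangle=\alpha/|S_j|\le\gamma\alpha.
\]
By \eqref{eq:fourier}, $\langle f_j,1_{X+z}\rangle=\sum_\chi W_X(\chi)\lambda_{S_j}(\chi)\overline{\chi(z)}$. So \eqref{eq:period} shows that $\langle f_j,1_{X+z}\rangle\le3\gamma\alpha$ for all $j<\ell$ and $z\in S_{j+1}$. Averaging over $z\in S_l$ gives $\langle f_j,f_l\rangle\le3\gamma\alpha\le\alpha^2/2$ whenever $j<l$. By the Cauchy--Schwarz inequality,
\[
(\ell+1)^2\alpha^2\le\Big\|\sum_{j=0}^\ell f_j\Big\|_2^2\le(\ell+1)\alpha+\frac{(\ell+1)^2\alpha^2}{2}.
\]
Hence $\ell+1\le2/\alpha\le2/c$, a contradiction. This proves the claim.

The claim and \eqref{eq:growth} give $\log n=O\big(\log(2n/(ct))\,(\log\log n)^\ell\big)$, which completes the proof.\qed

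\section{Concluding Remarks}

We have improved the upper bounds in Problem \ref{prob} for $c<1/4$, but a large gap remains. The following questions seem to be the main ones.

\begin{itemize}
\item Is there a fixed $c<1/4$ for which every $(cn,t)$-RS graph has $t\le n^{1-\delta}$ with $\delta>0$? We do not know this even for abelian Cayley graphs. The factor $\log\log n$ in Theorem \ref{thm:cayley}(a) arises because each of the $d$ characters is fixed to a precision that is polynomially small in $d$.

\item Can the number of logarithms in Theorem \ref{thm:iterated} be made independent of $c$? The gain of one bit in Lemma \ref{lem:bit} is best possible in general. Indeed, the graphs of \cite{GKK} have $t\to\infty$ with $a$ arbitrarily close to $1/2$, and then \eqref{eq:range} leaves only slightly more than one bit in total. An improvement would have to relate successive refinements to one another.

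\item Does a bound like the one in Theorem \ref{thm:cayley}(a) hold for every $c>0$? In the proof of (b), a single chain of sets $S_j$ serves all edges of a matching. For an arbitrary matching, different edges lead to different chains, and each chain may serve very few of them.
\end{itemize}

\end{document}
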